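\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\Pr}{{\mathbb P}}

\begin{document}
\title{Merging clusters and percolation in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bollob\'as and Riordan used a sharp-threshold theorem and crossing estimates to prove exponential decay of the subcritical cluster size in five planar percolation models, two of them dependent. We obtain all five results, including the values of the critical probabilities that they determine, from one short argument whose main tools are Harris' Lemma and Russo's formula. The crossing estimates, and the uniqueness theorem that usually stands in for them, are replaced by a count of how often clusters can merge.
\end{abstract}

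\section{Introduction}

In~\cite{BR}, Bollob\'as and Riordan applied one method to five models: bond percolation in $\Z^2$, site percolation in the square and triangular lattices, a dependent bond model defined by weighted majorities, and random discrete Voronoi percolation. Their results, Theorems 5, 10, 14, 17 and 18 of~\cite{BR}, say that the size of the cluster of the origin has an exponential tail below a threshold, which is $1/2$ except for site percolation in the square lattice. The proofs combine the sharp-threshold theorem of Friedgut and Kalai~\cite{FK}, an estimate of Russo-Seymour-Welsh (RSW) type, and renormalization. For the two dependent models, the estimate is a substantial result imported from~\cite{Voronoi}. Here we prove all five theorems without any of these three tools. They follow from a single statement, Theorem~\ref{th_main}, about random black and white colourings of the plane.

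The remainder of this section gives the background and says which ideas are borrowed. The colourings are defined in Section~\ref{sec_prelim}, and Theorem~\ref{th_main} is proved in Section~\ref{sec_main}. We apply it to the three independent models in Section~\ref{sec_lattices}, and to the two dependent ones in Section~\ref{sec_dep}.

In bond or site percolation, the edges or vertices of a lattice are declared open or closed at random, according to a measure $\Pr_p$ that favours open states more as $p$ grows. Let $C_0$ be the set of vertices joined to the origin by open paths, let $\theta(p)=\Pr_p(|C_0|=\infty)$, and let $p_H=\inf\{p:\theta(p)>0\}$. For independent bond percolation in $\Z^2$, Harris~\cite{Harris} proved that $p_H\ge 1/2$, and Kesten~\cite{Kesten80,Kesten81} proved equality and exponential decay. Menshikov~\cite{Men} and Aizenman and Barsky~\cite{AB} later showed that the transition is sharp in general lattices.

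A proof of such a result has two tasks. The first is to show that the open and the closed parts of the plane cannot both percolate throughout an interval of parameters. This is normally done in one of two ways. One is an RSW theorem, now available in great generality~\cite{KST}; see~\cite{Bal} for a recent use. The other is Zhang's argument (see~\cite[Section 11.3]{Grimmett}, and the variant in~\cite{DRTV}), which rests on the uniqueness of the infinite cluster~\cite{AKN,BK}. In Lemma~\ref{l_two} we keep only the opening step of Zhang's argument, which produces a box with four alternating arms. Every such box is a place where raising $p$ may merge two large clusters, and there are too few large clusters for so many mergers. We have not found this argument in the literature, but it has relatives. Aizenman, Kesten and Newman~\cite{AKN} differentiate the number of clusters, Benjamini and Tassion~\cite{BT} count clusters under sprinkling, and Hutchcroft~\cite{HutLoc} uses random marks to detect two large clusters that touch.

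The second task is to show that absence of percolation turns into exponential decay when $p$ is lowered. For independent models, the shortest proofs we know are those of Duminil-Copin and Tassion~\cite{DT} and Vanneuville~\cite{Van}. For dependent models, the standard method is that of Duminil-Copin, Raoufi and Tassion~\cite{DRT,DRTV}, based on the inequality of O'Donnell, Saks, Schramm and Servedio~\cite{OSSS}; see also~\cite{HM}. Our Lemma~\ref{l_step} is a form of an inequality of Hutchcroft~\cite{Hut}, and we follow his proof, with the marks (or ghost field) of~\cite{AB} and the resampling argument of~\cite{OSSS}. The iteration after it is in the spirit of~\cite{Men}. What we add is an exploration that presumes every unexamined variable to be unfavourable. As a result, the volume is bounded directly in all five models, and no estimate on the range of dependence is needed, even for Voronoi cells. For the independent models the second task can be done faster still: in Subsection~\ref{ss_short} we reduce Vanneuville's argument to one supermartingale calculation.

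Unlike RSW theory or the uniqueness theorem, our argument gives no information at the critical probability itself. None is needed for the five theorems.

\section{Preliminaries}\label{sec_prelim}

Fix $0<\pi\le 1$. For $0<p<1$, let $\Pr_p$ be the measure under which the \emph{sites} $z\in\Z^2$ carry independent \emph{spins} $\sigma_z$, equal to $-1$, $0$ and $+1$ with probabilities $\pi(1-p)$, $1-\pi$ and $\pi p$. Only the Voronoi model needs $\pi<1$; when $\pi=1$, the value $0$ is discarded. Configurations $\sigma=(\sigma_z)$ are ordered coordinatewise. We consider only configurations with a non-zero spin in every half-plane. This condition holds almost surely, and for every configuration constructed below.

We use Harris' Lemma~\cite{Harris}, which is valid in any product of totally ordered probability spaces.

\begin{lemma}\label{l_Harris}
If two events are both increasing, or both decreasing, then the probability of their intersection is at least the product of their probabilities.
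\end{lemma}

Let $f$ be an increasing $\{0,1\}$-valued function of finitely many spins, and let $I(z)$ be the probability that setting $\sigma_z=+1$ and setting $\sigma_z=-1$ give different values of $f$. The chain rule gives Russo's formula,
\begin{equation}\label{russo}
 \frac{d}{dp}\E_p f=\pi\sum_z I(z).
\end{equation}

A \emph{colouring rule} assigns to each configuration a locally finite tiling of the plane by compact convex polygons, called \emph{cells}, and colours each cell black or white. Every cell must contain a disc of some fixed radius $\rho>0$. A point is \emph{black} if it lies in a black cell, and \emph{white} otherwise. The \emph{clusters} of a colour are the components of the set of points of that colour. Thus clusters correspond to connected sets of cells, where black cells are \emph{adjacent} if they touch, and white cells if they share a segment. All paths in the plane will be polygonal.

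Let $Q=[-1,1]^2$, and fix an integer $r\ge 1$. We write $\sigma^{z+}$ and $\sigma^{z-}$ for the result of setting all spins of $\sigma$ in $z+[-r,r]^2$ to $+1$ and to $-1$, respectively. We make four assumptions.

(i) The set of black points increases with $\sigma$.

(ii) The rule commutes with translations by $2\Z^2$, and with the maps $(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(-x,-y)$.

(iii) The square $z+Q$ is black in $\sigma^{z+}$ and white in $\sigma^{z-}$. Also, for each $\sigma$, the colouring of any bounded set is determined by finitely many of the spins of $\sigma$.

(iv) A cluster can grow only through a site next to it. Precisely, the following holds for all points $x$ outside a fixed null set. Let $F$ be a finite set of sites with spin $-1$ in $\sigma$, and suppose that for no $z\in F$ is $x$ joined to $z$ by a black path in $\sigma^{z+}$. Then no change of the spins in $F$ alters the black cluster of $x$ (taken to be empty if $x$ is white). The same holds with the colours and signs reversed.

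Call a rule \emph{local} if its tiling is fixed and periodic, and the colour of each cell is an increasing function of the spins within a bounded distance of it, being black when these are all $+1$ and white when they are all $-1$. A local rule satisfies (i), (iii) and (iv) when $r$ is large. Only (iv) needs comment. If the black cluster of $x$ changes, then some cell containing $x$ or adjacent to the cluster has turned black. Its colour depends on some $z\in F$, and for large $r$ this cell is joined to $z$ by a black path in $\sigma^{z+}$. The same reasoning applies to white.

We say that a colour \emph{percolates} at $p$ if it has an unbounded cluster with positive $\Pr_p$-probability. By (ii) and ergodicity, this probability is then $1$. Moreover, the origin then lies in such a cluster with positive probability: by (iii) and Lemma~\ref{l_Harris}, a large square may both meet an unbounded cluster and be entirely of its colour. We say that a colour \emph{decays} at $p$ if the total area $A$ of its clusters that meet $Q$ satisfies $\Pr_p(A>n)\le e^{-an}$ for some $a>0$ and all large $n$.

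Finally, we record three geometric facts. First, by convexity, the area of a cell is at least $\rho$ times its diameter, so the same is true of a cluster. Second, every square contains a black path from left to right or a white path from top to bottom. For the third, define an \emph{arm} from a side of a square $S$ to be a path that starts on that side, otherwise avoids $S$, and tends to infinity. Suppose that we are given arms from the top and from the bottom. Then a path that joins the left side to the right side, and otherwise avoids $S$, must meet one of them. Indeed, we may take the path to be simple and close it up through the centre of $S$; if neither arm starts on the resulting polygon, then one starts inside it.

\section{Percolation in symmetric colourings}\label{sec_main}

Throughout this section we fix a colouring rule satisfying (i)--(iv). All parameters lie in $(0,1)$.

\begin{theorem}\label{th_main}
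There is a $p_c\in[0,1]$ such that black decays and white percolates at every $p<p_c$, while white decays and black percolates at every $p>p_c$.
\end{theorem}

The two tasks described in the introduction are the following lemmas.

\begin{lemma}\label{l_two}
If $p<q$, then it is impossible that black percolates at $p$ and white percolates at $q$.
\end{lemma}

\begin{lemma}\label{l_one}
If black does not percolate at $q$, then it decays at every $p<q$. If white does not percolate at $q$, then it decays at every $p>q$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th_main}]
By (i), there are $p_c,p_c'\in[0,1]$ such that black percolates above $p_c$ but not below, and white percolates below $p_c'$ but not above. By Lemma~\ref{l_one}, black decays below $p_c$ and white decays above $p_c'$. By Lemma~\ref{l_two}, $p_c'\le p_c$.

If $p_c'<p<p_c$, then both colours decay at $p$. However, the square $[-2n,2n]^2$ is always crossed by a cluster of one colour. This cluster has area at least $4\rho n$, and meets one of $O(n)$ translates of $Q$ by vectors in $2\Z^2$ that cover the boundary of the square. The probability of this tends to $0$ as $n\to\infty$, a contradiction. Hence $p_c'=p_c$.
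\end{proof}

In the proofs of both lemmas, \emph{marks} are the points of a Poisson process in the plane that is independent of the spins.

\subsection{Counting mergers}

\begin{proof}[Proof of Lemma~\ref{l_two}]
Suppose that black percolates at $p$ and white at $q$. Couple configurations $\sigma\le\tau$ with laws $\Pr_p$ and $\Pr_q$, independently at each site, so that $(\sigma_z,\tau_z)=(-1,+1)$ with probability $\pi(q-p)$, and $\sigma_z=\tau_z$ otherwise.

Choose an integer $k$ so that $S=[-k,k]^2$ meets an unbounded black cluster of $\sigma$ with probability more than $1-5^{-4}$, and likewise an unbounded white cluster of $\tau$. The four events that $\sigma$ has no black arm from a given side of $S$ are decreasing, and by (ii) they are equally likely. By Lemma~\ref{l_Harris}, each has probability less than $1/5$. The same goes for white arms in $\tau$. So with probability more than $1/5$, there are black arms from the left and right in $\sigma$, and white arms from the top and bottom in $\tau$.

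Now scatter marks with intensity $h>0$. A black arm meets infinitely many black cells disjoint from $S$, and almost surely one of these contains a mark. Hence, for some $L=L(h)$, the following event $E$ has probability at least $1/6$: in $\sigma$, black paths otherwise avoiding $S$ lead from the left and right sides of $S$ to marks $u,v\in[-L,L]^2$, and in $\tau$ there are white arms from the top and bottom of $S$.

Let $W$ be the set of sites in $[-k-r,k+r]^2$. Suppose that $E$ holds and that $\sigma\le\eta\le\tau$. If we set the spins of $\eta$ in $W$ to $+1$, then $S$ and the two black paths are black, so $u$ and $v$ are joined by a black path. If we set them to $-1$, then $S$ and the two white arms are white. In this case $u$ and $v$ are neither equal nor joined by a black path, since otherwise we could travel outside $S$ from its left side to its right side without meeting either arm.

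Set $\ell=2(k+r+1)$, and let $W_1,\dots,W_{m^2}$ be the translates of $W$ by the vectors in $\ell\{1,\dots,m\}^2$; these sets are disjoint. Split the marks in $[-L,\ell m+L]^2$ into classes, putting two marks in the same class if they are joined by a black path in $\eta$. Let $N(\eta)$ be the number of classes, a decreasing function of $\eta$. Let $\eta_j$ agree with $\tau$ on $W_1\cup\dots\cup W_j$, and with $\sigma$ elsewhere.

Call $j$ \emph{pivotal} if setting the spins of $\eta_{j-1}$ in $W_j$ to $+1$ gives a smaller value of $N$ than setting them to $-1$. By what we have shown and (ii), $j$ is pivotal with probability at least $1/6$. This event does not depend on the spins of $\sigma$ and $\tau$ in $W_j$. With probability $\beta=(\pi(q-p))^{|W|}$, those spins are all $-1$ in $\sigma$ and all $+1$ in $\tau$. Therefore $\E\big(N(\eta_{j-1})-N(\eta_j)\big)\ge\beta/6$. Since $N$ is non-negative and at most the number of marks considered, summing over $j$ gives
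\[
 \beta m^2/6\le \E N(\eta_0)\le h(\ell m+2L)^2.
\]
Letting $m\to\infty$, we find that $\beta/6\le h\ell^2$. But $\beta$ and $\ell$ do not depend on $h$, so this is false for small $h$.
\end{proof}

\subsection{Exponential decay}

We prove Lemma~\ref{l_one} for black. The proof for white is the same, with signs reversed and $p$ replaced by $1-p$. Let $C$ be the union of the black clusters meeting $Q$, let $A$ be its area, and set
\[
 \psi_n(p)=\Pr_p(A>n),\qquad \mu_n(p)=\E_p\min\{A/n,1\}.
\]
Both quantities increase with $p$.

\begin{lemma}\label{l_step}
For each $p_0>0$ there is a $c>0$ with the following property. If $p_0\le s<t<1$, $n>0$ and $\mu_n(t)\le\delta\le 1/8$, then
\[
 \psi_n(s)\le \exp\big({-c(t-s)/\delta}\big).
\]
\end{lemma}

\begin{proof}
Let $\sigma$ have law $\Pr_p$, where $s\le p\le t$, and scatter marks with intensity $1/n$. Then
\begin{equation}\label{mark}
 \Pr(C\text{ contains a mark})=\E(1-e^{-A/n})\le\delta.
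\end{equation}
For a set $U$ of sites, let $\sigma[U]$ agree with $\sigma$ on $U$ and equal $-1$ elsewhere. Fix a finite set $\Lambda$ of sites. Let $f=f(\sigma)$ indicate that $A>n$ in $\sigma[\Lambda]$, and let $g$ indicate that $C$ contains a mark in $\sigma[\Lambda]$. Then $\E(fg)\ge(1-e^{-1})\E f$ and $\E g\le\delta\le 1/8$, so
\begin{equation}\label{lower}
 \E(fg)-\E f\,\E g\ge \tfrac12\E f.
\end{equation}

Given the marks, we determine $g$ by examining spins one at a time. Let $U$ be the set of sites examined so far, initially empty. As long as some $z\in\Lambda\setminus U$ is joined to a mark by a black path in $\sigma[U]^{z+}$, examine the first such $z$ in a fixed order. When the process stops, (iv) shows that every mark has the same black cluster in $\sigma[U]$ as in $\sigma[\Lambda]$. So $g$ is determined by the marks and the answers received.

If $z$ is examined, then by (i) it is joined to a mark in $\sigma^{z+}$. This configuration has the law of $\sigma$ conditioned on an event of probability at least $1/K$, where $K=(\pi p_0)^{-(2r+1)^2}$. Since $z$ lies in a translate of $Q$ by a vector in $2\Z^2$, it follows from \eqref{mark} that
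\begin{equation}\label{reveal}
 \Pr(z\text{ is examined})\le K\delta.
\end{equation}

Let $\sigma'$ be an independent copy of $\sigma$. For $0\le j\le|\Lambda|$, form $\xi_j$ from $\sigma$ by replacing the first $j$ spins examined (or all those examined, if there are fewer) by the corresponding spins of $\sigma'$. Conditional on the marks and the first $j$ answers, $\xi_j$ has law $\Pr_p$. In particular, $\xi_{|\Lambda|}$ is independent of $g$, so
\[
 \E(fg)-\E f\,\E g=\E\big(g\,(f(\xi_0)-f(\xi_{|\Lambda|}))\big)\le\sum_{j=1}^{|\Lambda|}\Pr\big(f(\xi_{j-1})\ne f(\xi_j)\big).
\]
The marks and the first $j-1$ answers determine whether a $j$th site $z$ is examined, and which. If one is, then $\xi_{j-1}$ and $\xi_j$ differ at most at $z$, so $f(\xi_{j-1})\ne f(\xi_j)$ has conditional probability at most $I(z)$. If not, then $\xi_{j-1}=\xi_j$. Using \eqref{lower}, \eqref{reveal} and \eqref{russo}, we obtain
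\[
 \tfrac12\E_p f\le\sum_{z\in\Lambda}\Pr(z\text{ is examined})\,I(z)\le\frac{K\delta}{\pi}\,\frac{d}{dp}\E_p f.
\]
Integrating from $s$ to $t$ gives $\E_s f\le\exp(-c(t-s)/\delta)$, with $c=\pi/(2K)$. Finally, let $\Lambda$ increase to $\Z^2$. By (i) and (iii), the set $C$ for $\sigma[\Lambda]$ increases to that for $\sigma$, so $\E_s f\to\psi_n(s)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l_one}]
Let $p<q$, and let $c$ be given by Lemma~\ref{l_step} with $p_0=p$. Choose $0<\delta_0\le1/8$ so that $8\sqrt{\delta_0}\le q-p$, and $\exp(-c/\sqrt\delta)\le\delta^2$ for all $\delta\le\delta_0$. As black does not percolate at $q$, the area $A$ is $\Pr_q$-almost surely finite, so $\mu_{n_0}(q)\le\delta_0$ for some $n_0$. Starting from $q_0=q$, set
\[
 n_{j+1}=2n_j,\qquad \delta_{j+1}=\delta_j(1+\delta_j)/2,\qquad q_{j+1}=q_j-\sqrt{\delta_j}.
\]
Then $\delta_j\le(3/4)^{2j}\delta_0$. Hence every $q_j$ is at least $t=(p+q)/2$, and the numbers $n_j\delta_j=n_0\delta_0\prod_{i<j}(1+\delta_i)$ are bounded, by $B$, say.

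We claim that $\mu_{n_j}(q_j)\le\delta_j$ for all $j$. If this holds for $j$, then Lemma~\ref{l_step} gives $\psi_{n_j}(q_{j+1})\le\delta_j^2$. Since $\mu_{2n}\le(\mu_n+\psi_n)/2$, it holds for $j+1$.

It follows that $\E_t\min\{A,n_j\}\le B$ for all $j$, so $\E_t A\le B$. Thus $\mu_n(t)\le B/n$ for every $n$, and one more application of Lemma~\ref{l_step} gives $\psi_n(p)\le\exp(-c(t-p)n/B)$ for $n\ge 8B$.
\end{proof}

\section{Percolation in lattices}\label{sec_lattices}

It remains to draw each model as a colouring. In this section $\pi=1$. We pass over the trivial cases $p=0$ and $p=1$. We also use without comment that a bound $\Pr(X\ge n)\le e^{-an}$ for large $n$ extends, with a smaller $a$, to all $n\ge n_0$ whenever $\Pr(X\ge n_0)<1$.

\subsection{Bond percolation in the square lattice}\label{ss_bond}

Let the edges of $\Z^2$ be open independently with probability $p$.

\begin{theorem}\label{th_bond}
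If $p>1/2$, then $\theta(p)>0$. If $p<1/2$, then there is an $a>0$ such that $\Pr_p(|C_0|\ge n)\le e^{-an}$ for all $n\ge2$.
\end{theorem}

(The bounds for bond models in~\cite{BR} are stated for $n=1$ as well. This value has to be omitted, since $C_0$ always contains the origin.)

\begin{proof}
Double the scale, so that sites with two even coordinates stand for vertices, sites with two odd coordinates for faces, and the other sites for edges. An edge is open if its spin is $+1$. The cells are the unit squares centred at the sites. The cell of an edge is black if the edge is open, that of a vertex if at least one of its four edges is open, and that of a face if all four of its edges are open. This is a local rule satisfying (ii).

Attach to each black cell the open edges just mentioned. They form a connected set, and the sets attached to two touching black cells share a vertex. Conversely, two open edges with a common vertex are joined through the cell of that vertex. So the black clusters correspond to the open clusters that contain an edge. The rule for white is the same, with vertices and faces exchanged and closed edges in place of open ones. So the white clusters correspond to the clusters formed in the dual lattice by the duals of the closed edges.

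Translation by $(1,1)$ maps the dual lattice onto the original one. Hence white percolates at $p$ if and only if black percolates at $1-p$, which forces $p_c=1/2$ in Theorem~\ref{th_main}. The result follows, since $|C_0|$ is at most the area of the black cluster of the origin whenever $|C_0|\ge2$.
\end{proof}

\subsection{Site percolation in the square and triangular lattices}

Now let the vertices be open independently with probability $p$. Write $L_\square$ for the square lattice, $L_\boxtimes$ for the square lattice with both diagonals of each face added, and $L_\triangle$ for the triangular lattice.

\begin{theorem}\label{th_site}
Let $L$ be $L_\square$, $L_\boxtimes$ or $L_\triangle$. If $p<p_H(L)$, then there is an $a>0$ such that $\Pr_p(|C_0|\ge n)\le e^{-an}$ for all $n\ge0$. Moreover, $p_H(L_\square)+p_H(L_\boxtimes)=1$ and $p_H(L_\triangle)=1/2$.
\end{theorem}

\begin{proof}
Call $z$ open if $\sigma_z=+1$, and colour the unit square centred at $z$ black if $z$ is open. The black clusters are the open clusters of $L_\boxtimes$, and the white clusters are the closed clusters of $L_\square$. Theorem~\ref{th_main} gives $p_H(L_\boxtimes)=p_c$ and $p_H(L_\square)=1-p_c$, together with both exponential bounds.

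For $L_\triangle$, apply the linear map taking two edges from the origin at an angle of $60$ degrees to $(1,0)$ and $(0,1)$. As cells, use the images of the hexagons around the vertices. The maps in (ii) come from symmetries of $L_\triangle$. Two hexagons that touch share a side, so the clusters of both colours are clusters of $L_\triangle$, and $p_c=1/2$ by symmetry between the colours.
\end{proof}

\subsection{A shortcut for independent models}\label{ss_short}

For the models of this section, the next lemma can replace Lemmas~\ref{l_one} and~\ref{l_step}; for bond percolation, apply it to the line graph. Together with Lemma~\ref{l_two}, it gives a particularly short proof of Theorem~\ref{th_bond}. The statement, the exploration and the use of Harris' Lemma are due to Vanneuville~\cite{Van}. We replace his stochastic comparison lemmas by a direct calculation.

\begin{lemma}\label{l_short}
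Consider independent site percolation on a locally finite vertex-transitive graph. If $0<p<q<1$ and $\theta(q)=0$, then $\E_p e^{h|C_0|}<\infty$ for some $h>0$.
\end{lemma}

\begin{proof}
Mark the vertices independently with probability $1-e^{-h}$. Let $\kappa$ be the $\Pr_q$-probability that $C_0$ has no mark, given that $0$ is open. Since $\theta(q)=0$, we may choose $h>0$ so that $\kappa\ge p(1-q)/(q(1-p))$.

Close all vertices outside a finite set, and explore $C_0$ one vertex at a time, starting at $0$ and without looking at the marks. Let $Z$ be the $\Pr_q$-probability that $C_0$ has no mark, given the answers so far. Let $Z^+$ and $Z^-$ be its next values if the next vertex $z$ is open or closed, so that $Z=qZ^++(1-q)Z^-$. With $z$ open, $C_0$ has no mark provided that it has none with $z$ closed, and that no mark can be reached from $z$ through open unexamined vertices. By Lemma~\ref{l_Harris}, the ratio $x=Z^+/Z^-$ therefore lies in $[\kappa,1]$. Hence
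\[
 Z\left(\frac{p}{Z^+}+\frac{1-p}{Z^-}\right)-1=(1-x)\left(\frac{p(1-q)}{x}-q(1-p)\right)\le0.
\]
So $1/Z$ is a supermartingale under $\Pr_p$. It starts at a value at most $1/\kappa$ and ends at $e^{h|C_0|}$. Letting the finite set grow, we get $\E_p e^{h|C_0|}\le1/\kappa$.
\end{proof}

\section{Percolation in dependent models}\label{sec_dep}

\subsection{Dependent bond percolation}

Let $w$ be a finitely supported function from $(\frac12\Z)^2$ to the non-negative integers that is odd at the origin, even elsewhere, and satisfies $w(a,b)=w(b,a)=w(-a,b)$. Give the points $x\in(\frac12\Z)^2$ independent signs $v_x$, equal to $+1$ with probability $p$. The edge of $\Z^2$ with midpoint $y$ is open when $\sum_x w(x)v_{y+x}>0$.

\begin{theorem}\label{th_dep}
In this model, $\theta(p)>0$ if $p>1/2$. If $p<1/2$, then there is an $a>0$ such that $\Pr_p(|C_0|\ge n)\le e^{-an}$ for all $n\ge2$.
\end{theorem}

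\begin{proof}
After doubling the scale, the signs are our spins, with $\pi=1$. Colour the cells according to the states of the edges, as in Subsection~\ref{ss_bond}. This is again a local rule satisfying (ii). The sum defining the state of an edge is odd, and so never zero. Hence, translating the spins by $(1,1)$ and reversing their signs turns the duals of the closed edges at $p$ into the open edges at $1-p$. The proof of Theorem~\ref{th_bond} now applies unchanged.
\end{proof}

\subsection{Random discrete Voronoi percolation}

Select the points of $\Z^2$ independently with probability $\pi$, form the Voronoi cells of the selected points, and let these cells be open independently with probability $p$. The \emph{weak} component of the origin consists of the cells reached from a cell containing the origin by a chain of open cells in which consecutive cells touch. For the \emph{strong} component, consecutive cells must share a side.

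\begin{theorem}\label{th_vor}
Let $0<\pi\le1$ and $0<p<1$. If $p>1/2$, then the weak component of the origin is infinite with positive probability. If $p<1/2$, then there is an $a>0$ such that, for all $n\ge0$, the strong component of the origin has more than $n$ cells with probability at most $e^{-an}$.
\end{theorem}

\begin{proof}
Give spin $0$ to the unselected sites, and spins $+1$ and $-1$ to those with open and closed cells. Colour the open cells black. Since every half-plane contains a selected site, the cells are bounded, and each contains a disc of radius $1/2$. A point is black exactly when it is at least as close to the set of spins $+1$ as to the set of spins $-1$. This gives (i), (ii) and (iii), with $r=1$.

For (iv), let $x$ lie on no perpendicular bisector of two sites, and let $F$ be as in (iv). Consider the cell of $x$, the cells of its cluster, and the cells adjacent to these last, with adjacency as defined for the colour in question. None of them belongs to a site $z\in F$: otherwise, reversing the spin at $z$ would leave the tiling unchanged and join $x$ to $z$. A change of the spins in $F$ merely recolours or deletes sites of $F$. Deleting sites whose cells are not adjacent to a given cell affects neither that cell nor its list of adjacent cells. So the colour and the cluster of $x$ are unchanged, and Theorem~\ref{th_main} applies.

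The black clusters are the weak clusters of open cells, and the white clusters are the strong clusters of closed cells. So if white percolates at $p$, then black percolates at $1-p$, and it follows that $p_c\le1/2$. Thus black percolates and white decays at every $p>1/2$. The first of these facts is the first assertion. For the second assertion, exchange open and closed. The strong component of the origin at $p<1/2$ has the law of its closed counterpart at $1-p$. The interiors of the cells of that counterpart lie in white clusters meeting $Q$, and each has area more than $1/2$. The exponential bound follows, since the component is empty with positive probability.
\end{proof}

\end{document}
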